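\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{url}
\usepackage{hyperref}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{uw}[tw]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Gf}{G_{\mathrm{fin}}}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title[Weak disjointness and universality]{Weak disjointness,
universality and generic points of Cartesian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
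We prove that an automorphism which is weakly disjoint from itself,
in the sense of Lesigne, Rittaud and de la Rue, is weakly disjoint
from every automorphism. This answers a question of de la Rue. The
conclusion was known under the assumption of self-weak disjointness
of all orders. We show that this assumption is strictly stronger
and cannot be checked at any finite order: for each $k\geq2$ there
is a weakly mixing automorphism which is self-weakly disjoint of
order $k$ but not of order $k+1$. For $k=2$ we also give an
analytic, strictly ergodic example on $\T^2$. It yields two
universal automorphisms whose product is ergodic and not universal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $T$ and $S$ be automorphisms, not necessarily ergodic, of
standard probability spaces $(X,\mu)$ and $(Y,\nu)$. Following
Lesigne, Rittaud and de la Rue \cite{Le-Ri-Ru}, we call them
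\emph{weakly disjoint} if for all $f\in L^2(\mu)$ and
$g\in L^2(\nu)$ there are sets $A\subset X$ and $B\subset Y$ of full
measure such that
\begin{equation}\label{eq:wd}
\frac1N\sum_{n=0}^{N-1}f(T^nx)\,g(S^ny)\quad\text{converges for
every }(x,y)\in A\times B.
\end{equation}
The point of the definition is that convergence is required on a
rectangle\footnote{Convergence for $\mu\otimes\nu$-a.e.\ $(x,y)$ is
Birkhoff's theorem. In the return times theorem \cite{BFKO} the set
of good points $x$ does not depend on $S$ and $g$, but the set of
good points $y$ is still allowed to depend on $x$.}. Automorphisms
which are disjoint in the sense of Furstenberg \cite{Fu67} are weakly
disjoint \cite{Le-Ri-Ru}. However, a non-trivial $T$ may be weakly
disjoint from itself, and it is then called \emph{self-weakly
disjoint}. It may even be weakly disjoint from all automorphisms, and
it is then called \emph{universal}. Finally, $T$ is \emph{self-weakly
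disjoint of order} $k\geq2$ if for all $f_1,\ldots,f_k\in L^k(\mu)$
there is a set $A$ of full measure such that
\begin{equation}\label{eq:wdk}
\frac1N\sum_{n=0}^{N-1}f_1(T^nx_1)\cdots f_k(T^nx_k)\quad
\text{converges for every }(x_1,\ldots,x_k)\in A^k.
\end{equation}
All these properties are invariants of isomorphism.

It was proved in \cite{Le-Ri-Ru} that self-weak disjointness of all
orders implies universality. That proof works with the largest factor
of $S$ which is also a factor of a countable self-joining of $T$. In
his survey \cite[Section~3]{Ru}, de la Rue singles out as the main
open question of the subject whether order two alone is enough. A
neighbouring question from the survey, which concerns the same
factors, has recently been answered by Kousek \cite{Ko}. We know of
no earlier answer to the question on weak disjointness.

We answer it affirmatively: \emph{every self-weakly disjoint
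automorphism is universal}, see Theorem~\ref{thm:main}. Moreover, the
set $A$ in \eqref{eq:wd} can be chosen independently of $S$ and $g$.

One might expect to prove this by showing that order two implies all
orders. Results of this kind are familiar in the theory of joinings.
King \cite{Ki} proved that minimal self-joinings of order four imply
minimal self-joinings of all orders, and by a theorem of Glasner,
Host and Rudolph \cite{Gl-Ho-Ru} order three suffices. We show that
nothing similar holds here: \emph{for every $k\geq2$ there is a
weakly mixing automorphism which is self-weakly disjoint of order $k$
but not of order $k+1$}, see Theorem~\ref{thm:orders}. All these
automorphisms are universal, and none of them satisfies the
sufficient condition of \cite{Le-Ri-Ru}.

In Section~\ref{sec:generic} the definitions are translated into the
language of generic points. In Section~\ref{sec:univ} we prove a
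criterion for a set of points to be generic jointly with almost every
point of an arbitrary system (Proposition~\ref{pr:crit}), and we
deduce Theorem~\ref{thm:main}. We apply the law of large numbers to
relatively independent copies of a joining. This device comes from
the basic lemma on non-disjoint systems in \cite{Gl-Th-We} and
\cite{Le-Pa-Th}. Testing an orbit against other orbits of its own
system is also the starting point of \cite{BFKO}. What keeps us at
order two is that we use only the linear span of the conditional
expectations given by joinings, and never the factor which they
generate.

In Section~\ref{sec:chacon} we construct the weakly mixing examples
as two-step Abelian extensions of Chacon's automorphism. One part of
the cocycle is polynomial of degree $k-1$. It makes any $k$ distinct
translates of the cocycle independent, but it disappears in a $k$-th
difference, which involves $k+1$ translates\footnote{Finite
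differences of piecewise polynomial cocycles were used in
\cite[Section~5]{Fr-Ku-Le} to obtain linear relations carried by
self-joinings of higher order.}. The remaining part then produces
divergence, in the manner of Furstenberg's coboundaries with
discontinuous transfer functions \cite{Fu61}.

In Section~\ref{sec:analytic} the case $k=2$ is realized by a
strictly ergodic analytic skew product on $\T^2$. Every point of its
Cartesian square is generic, while its Cartesian cube has non-generic
points. As a byproduct, \emph{an ergodic product of two universal
automorphisms need not be universal}, see Theorem~\ref{thm:analytic}.

To place these results, we recall three known classes of examples.

\vspace{1ex}
\noindent\textbf{A) Automorphisms with discrete spectrum are
universal.} This is a consequence of the Wiener--Wintner theorem
\cite{Wi-Wi}, see \cite{Le-Ri-Ru}.

\vspace{1ex}
\noindent\textbf{B) Chacon's automorphism is self-weakly disjoint of
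all orders.} This rests on the description of the generic points of
its Cartesian square by del Junco and Keane \cite{Ju-Ke}, see
\cite{Le-Ri-Ru} and Proposition~\ref{pr:chacon} below.

\vspace{1ex}
\noindent\textbf{C) Ergodic automorphisms of positive entropy are not
self-weakly disjoint.} See \cite{Le-Ri-Ru}. Thus the subject belongs
to the theory of zero entropy systems.

\section{Generic points}\label{sec:generic}
We write $\Av_Na_n=\frac1N\sum_{n=0}^{N-1}a_n$ and
$e(t)=e^{2\pi it}$, and $\|t\|$ denotes the distance from $t$ to
$\Z$. If $c$ is a cocycle over $T$ with values in an Abelian group,
then $c^{(n)}=c+c\circ T+\ldots+c\circ T^{n-1}$. Compact groups carry
their Haar measures.

Let $T$ be a Borel map of a compact metric space $X$. A point $x$ is
\emph{generic for} a measure $m$ if $\Av_N\delta_{T^nx}\to m$ weakly.
In this case $\Av_Nf(T^nx)\to\int f\,dm$ for every bounded Borel $f$
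which is continuous at $m$-a.e.\ point. We call $x$ \emph{generic} if
it is generic for some measure, and we denote that measure by
$\mu_x$. Recall that every automorphism is isomorphic to a
homeomorphism of a compact metric space with an invariant measure.

Suppose that $T$ preserves $\mu$. For $1\leq q<\infty$ and
$u\in L^q(\mu)$ set
\[
[u]_q(x)=\limsup_{N\to\infty}\big(\Av_N|u(T^nx)|^q\big)^{1/q}.
\]
By Birkhoff's theorem $\|[u]_q\|_q=\|u\|_q$, and $[u]_q=\|u\|_q$
a.e.\ when $T$ is ergodic. In particular,
\begin{equation}\label{eq:sharp}
\sum_j\|u_j\|_q<\infty\quad\Longrightarrow\quad[u_j]_q\to0\;
\text{ a.e.}
\end{equation}

The two lemmas of this section are standard.

\begin{lm}\label{lm:approx}
For $1\leq i\leq k$ let $T_i$ be a Borel map of a compact metric
space $X_i$ preserving $\mu_i$, and let $f_i\in L^k(\mu_i)$. There
are sets $A_i$ of full measure, with $A_i$ depending only on $k$,
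$(T_i,\mu_i)$ and $f_i$, with the following property. If
$(x_1,\ldots,x_k)\in A_1\times\ldots\times A_k$ is generic for
$T_1\times\ldots\times T_k$, then $\Av_N\prod_if_i(T_i^nx_i)$
converges. If the point is generic for
$\mu_1\otimes\ldots\otimes\mu_k$, then the limit is
$\prod_i\int f_i\,d\mu_i$.
\end{lm}
\begin{proof}
Choose continuous $f_{i,j}$ with $\sum_j\|f_i-f_{i,j}\|_k<\infty$.
Let $A_i$ be the set on which $[f_i]_k<\infty$ and
$[f_i-f_{i,j}]_k\to0$. It has full measure by \eqref{eq:sharp}. For
$x_i\in A_i$, H\"older's inequality gives
\[
\lim_{j\to\infty}\limsup_{N\to\infty}
\Av_N\Big|\prod_if_i(T_i^nx_i)-\prod_if_{i,j}(T_i^nx_i)\Big|=0,
\]
and both assertions follow.
\end{proof}

\begin{uw}\label{uw:reform}
It follows that, in any compact metric model, $T$ is self-weakly
disjoint of order $k$ if and only if there is a Borel set $A$ of full
measure such that all points of $A^k$ are generic for
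$T\times\ldots\times T$. For the necessity, apply \eqref{eq:wdk} to a
countable dense family of continuous functions.
\end{uw}

The next lemma is a version of Furstenberg's argument for group
extensions \cite{Fu61}.

\begin{lm}\label{lm:lift}
Let $R$ be a Borel map of a compact metric space $X$ preserving $m$,
let $L$ be a compact metric Abelian group and let $c:X\to L$ be
Borel. Assume that $R$ and $c$ are continuous at $m$-a.e.\ point and
that $R_c(x,l)=(Rx,l+c(x))$ is ergodic for $m\otimes m_L$. If $x$ is
generic for $m$, then $(x,l)$ is generic for $m\otimes m_L$ for every
$l\in L$.
\end{lm}
\begin{proof}
It is enough to consider $F(x,l)=f(x)\chi(l)$, where $f$ is
continuous and $\chi\neq1$ is a character. The function
$F_H(x)=|\frac1H\sum_{h<H}F(R_c^h(x,l))|$ does not depend on $l$, is
bounded and is continuous at $m$-a.e.\ point. Hence
\[
\limsup_{N\to\infty}|\Av_NF(R_c^n(x,l))|\leq
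\lim_{N\to\infty}\Av_NF_H(R^nx)=\int F_H\,dm.
\]
By ergodicity the right-hand side tends to zero as $H\to\infty$.
\end{proof}

\section{Joinings and universality}\label{sec:univ}
In this section we show that the correlations of an orbit with an
arbitrary system are controlled by its correlations with other orbits
of its own system.

\subsection{A criterion for joint genericity}

\begin{pr}\label{pr:crit}
Let $T$ be a homeomorphism of a compact metric space $X$ and let
$E\subset X$ be a Borel set such that
\begin{itemize}
\item[(i)] every point of $E\times E$ is generic for $T\times T$;
\item[(ii)] $\mu_x(E)=1$ for every $x\in E$.
\end{itemize}
Let $S$ be a homeomorphism of a compact metric space $Y$ preserving a
probability measure $\nu$. Then there is a set $B\subset Y$ with
$\nu(B)=1$ such that every point of $E\times B$ is generic for
$T\times S$.
\end{pr}
\begin{proof}
All functions in this proof are real. Assume first that $\nu$ is
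ergodic. Call $v\in L^2(\nu)$ \emph{good} if for all $y$ outside a
$\nu$-null set
\begin{equation}\label{eq:good}
\Av_Nf(T^nx)\,v(S^ny)\quad\text{converges for all }x\in E
\text{ and }f\in C(X).
\end{equation}
This does not depend on the representative of $v$. Good functions
form a linear subspace. It is closed, because replacing $v$ by $v'$
changes the averages in \eqref{eq:good} asymptotically by at most
$\|f\|_\infty[v-v']_2(y)$, and $[v-v']_2=\|v-v'\|_2$ a.e. We will
show that every $v$ is good.

Let $\cJ$ be the set of all $T\times S$-invariant probability
measures $\lambda$ on $X\times Y$ which project onto $\nu$ and
satisfy $\lambda(E\times Y)=1$. For $\lambda\in\cJ$ write
$\lambda=\int\lambda_y\otimes\delta_y\,d\nu(y)$ and set
\[
\Phi_\lambda h(y)=\int_Xh\,d\lambda_y\quad\text{for }h\in C(X).
\]
Let $\cH\subset L^2(\nu)$ be the closed linear span of all the
functions $\Phi_\lambda h$.

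\emph{Step 1. Every $v\in\cH$ is good.} We may assume that
$v=\Phi_\lambda h$. Since $T_*\lambda_y=\lambda_{Sy}$ for a.e.\ $y$,
the measure
\[
\widetilde\lambda=\int\lambda_y^{\otimes\N}\otimes\delta_y\,d\nu(y)
\]
on $X^\N\times Y$ is invariant under $(T\times T\times\ldots)\times
S$. Consider the functions
\[
w_M\big((x_i)_{i\geq1},y\big)=v(y)-\frac1M\sum_{i=1}^Mh(x_i).
\]
Given $y$, the variables $h(x_i)$ are independent with mean $v(y)$.
Therefore $\|w_M\|_2\leq\|h\|_\infty/\sqrt M$, and \eqref{eq:sharp}
shows that $[w_{j^4}]_2\to0$ $\widetilde\lambda$-a.e. Moreover,
$\widetilde\lambda$-almost surely all the points $x_i$ lie in $E$.
Thus for $\nu$-a.e.\ $y$ there exist $x_1,x_2,\ldots\in E$ such that
\begin{equation}\label{eq:lln}
\lim_{j\to\infty}\limsup_{N\to\infty}
\Av_N\Big|v(S^ny)-\frac1{j^4}\sum_{i=1}^{j^4}h(T^nx_i)\Big|=0.
\end{equation}
Fix such a point $y$. Let now $x\in E$ and $f\in C(X)$ be arbitrary.
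By (i), each of the sequences $\Av_Nf(T^nx)h(T^nx_i)$ converges. In
view of \eqref{eq:lln}, $\Av_Nf(T^nx)v(S^ny)$ is a Cauchy sequence.

\emph{Step 2. Every $v\in\cH^\perp$ is good.} Choose $g_j\in C(Y)$
with $\|v-g_j\|_2\to0$. Almost every $y$ is generic for $\nu$ and
satisfies $[v-g_j]_2(y)=\|v-g_j\|_2$ for all $j$. Fix such a point,
and let $x\in E$ and $f\in C(X)$. Every limit point $\lambda$ of
$\Av_N\delta_{(T^nx,S^ny)}$ is invariant and has marginals $\mu_x$
and $\nu$. By (ii) it belongs to $\cJ$. Hence
\[
\Big|\int f\otimes g_j\,d\lambda\Big|=
\Big|\int\Phi_\lambda f\cdot(g_j-v)\,d\nu\Big|\leq
\|f\|_\infty\|v-g_j\|_2.
\]
It follows that for every $j$
\[
\limsup_{N\to\infty}|\Av_Nf(T^nx)v(S^ny)|\leq
2\|f\|_\infty\|v-g_j\|_2,
\]
so these averages tend to zero.

By Steps 1 and 2 all functions are good. Applying \eqref{eq:good} to
a countable dense subset of $C(Y)$, we obtain the assertion for
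ergodic $\nu$.

\emph{Step 3. Arbitrary $\nu$.} Let $D$ be the set of those $y\in Y$
for which some point of $E\times\{y\}$ is not generic. It is a
projection of a Borel set, so it is universally measurable. Choose a
Borel set $D'\subset D$ with $\nu(D')=\nu(D)$. We have shown that
$D'$ is null for every ergodic $S$-invariant measure. By the ergodic
decomposition $\nu(D')=0$, and we take $B=Y\setminus D$.
\end{proof}

\begin{uw}
For $E=X$ condition (ii) is automatic. Take for instance
$T(x,y)=(x,y+x)$ on $\T^2$. Then Proposition~\ref{pr:crit} reduces to
the Wiener--Wintner theorem for continuous functions.
\end{uw}

\subsection{Order two implies universality}

\begin{tw}\label{thm:main}
An automorphism $T$ of a standard probability space $(X,\mu)$ is
universal if and only if it is self-weakly disjoint. In this case,
for each $f\in L^2(\mu)$ there is one set $A$ of full measure which
serves in \eqref{eq:wd} for all $S$ and all $g$.
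\end{tw}
\begin{proof}
A universal automorphism is self-weakly disjoint by definition.
Conversely, let $T$ be self-weakly disjoint. We may assume that $T$
is a homeomorphism of a compact metric space. By
Remark~\ref{uw:reform} there is a Borel set $E_0$ of full measure
such that all points of $E_0\times E_0$ are generic. Set
\[
E=\{x\in E_0:\ \mu_x\text{ is ergodic and }\mu_x(E_0)=1\}.
\]
This is a Borel set. It has full measure, since
$\mu=\int\mu_x\,d\mu(x)$ is the ergodic decomposition of $\mu$. If
$x\in E$, then $\mu_x$-a.e.\ point $x'$ lies in $E_0$ and satisfies
$\mu_{x'}=\mu_x$, so $\mu_x(E)=1$. Hence $E$ satisfies (i) and (ii).

Given $S$, pass to a model in which it is a homeomorphism of a
compact metric space, and take $B$ from Proposition~\ref{pr:crit}.
Let $A_1$ and $A_2$ be the sets given by Lemma~\ref{lm:approx} for
$f$ and $g$. Then \eqref{eq:wd} holds on $(E\cap A_1)\times(B\cap
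A_2)$, and $E\cap A_1$ does not depend on $S$ or $g$.
\end{proof}

\begin{wn}\label{wn:join}
If $T$ is self-weakly disjoint of order $2k$, then every $k$-fold
self-joining of $T$ is universal.
\end{wn}
\begin{proof}
Suppose that $\mu(A)=1$ and all points of $A^{2k}$ are generic. The
set $A^k$ has full measure for every $k$-fold self-joining, so such a
joining is self-weakly disjoint.
\end{proof}

\section{Weakly mixing extensions of Chacon's automorphism}
\label{sec:chacon}
Throughout this section $k\geq2$ is fixed. We construct a weakly
mixing automorphism for which \eqref{eq:wdk} holds with $k$ functions
and fails with $k+1$ functions.

\subsection{The base}
Let $R$ be Chacon's automorphism of $X=[0,1]$ with Lebesgue measure
$\mu$. Tower $0$ consists of the single interval $F_0=[0,2/3)$. Tower
$n+1$ is obtained by cutting tower $n$ into three columns of equal
width, placing one new interval $I_n$ over the middle column, and
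stacking from left to right. We denote the base of tower $n$ by $F_n$
and its height by $h_n$, so $h_{n+1}=3h_n+1$. The intervals
$F_0,I_0,I_1,\ldots$ partition $X$ up to a null set, and $R$ is
continuous at a.e.\ point.

We use two published results. By \cite{Ju-Ra-Sw}, $R$ is weakly
mixing and has minimal self-joinings of all orders. In particular,
each of its pairwise independent self-joinings is the product
measure. By \cite{Ju-Ke}, in the symbolic model of $R$ there is a set
of full measure in which any two points on different orbits form a
pair generic for $\mu\otimes\mu$. The following consequence is known,
cf.\ \cite{Le-Ri-Ru}.

\begin{pr}\label{pr:chacon}
There is a set $X_*\subset X$ of full measure, mapped bijectively
onto itself by $R$, such that for every $t\geq1$ and all
$x_1,\ldots,x_t\in X_*$ on different orbits the point
$(x_1,\ldots,x_t)$ is generic for $\mu^{\otimes t}$.
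\end{pr}
\begin{proof}
In the symbolic model $R$ is a homeomorphism. By \cite{Ju-Ke}, every
limit of the empirical measures of such a tuple is a pairwise
independent self-joining. By \cite{Ju-Ra-Sw} it equals
$\mu^{\otimes t}$. To pass to the interval model, apply
Lemma~\ref{lm:approx}, for each $t$, to the functions which
correspond to a countable dense subset of $C([0,1])$.
\end{proof}

The next lemma is Chacon's weak mixing argument for functions with
values in a Hilbert space.

\begin{lm}\label{lm:test}
Let $(V_n)_{n\geq0}$ be unitary operators on a separable Hilbert
space $\cH$ such that $V_{n+1}=V_n^{-3}$ for all even $n$. Set
$V(x)=Id$ on $F_0$ and $V(x)=V_n$ on $I_n$. Suppose that
$|\lambda|=1$ and that a measurable $\xi:X\to\cH$ satisfies
\[
\|\xi(x)\|=1\quad\text{and}\quad\xi(Rx)=\lambda V(x)\xi(x)\quad
\text{for a.e. }x.
\]
Then, as $n\to\infty$ along even numbers,
\[
\frac1{\mu(F_n)}\int_{F_n}\|\lambda V_n\xi(x)-\xi(x)\|^2\,d\mu(x)
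\to0.
\]
\end{lm}
\begin{proof}
The function $V$ is constant on each level of tower $n$. Hence the
operator $\Pi_n=V(R^{h_n-1}x)\cdots V(Rx)V(x)$ does not depend on
$x\in F_n$. We have $\Pi_0=Id$ and $\Pi_{n+1}=\Pi_nV_n\Pi_n^2$. If
$n$ is even and $\Pi_n=Id$, then $\Pi_{n+1}=V_n$ and
$\Pi_{n+2}=V_nV_n^{-3}V_n^2=Id$. Thus $\Pi_n=Id$ for all even $n$.

Let $v_n$ be the mean of $\xi$ over $F_n$ and let $\vep_n^2$ be the
mean of $\|\xi-v_n\|^2$ over $F_n$. On each level of tower $n$ the
function $\xi$ is obtained from $\xi|_{F_n}$ by applying one unitary
operator, so its variance on that level is also $\vep_n^2$. The
levels are intervals whose lengths tend to zero and whose total
measure tends to one. Therefore $\vep_n\to0$.

Let $n$ be even. The map $R^{h_n}$ sends the first third of $F_n$
onto the second one, and $\xi\circ R^{h_n}=\lambda^{h_n}\xi$ on the
first third. The map $R^{h_n+1}$ sends the second third onto the last
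one, and $\xi\circ R^{h_n+1}=\lambda^{h_n+1}V_n\xi$ on the second
third. The mean of $\|\xi-v_n\|^2$ over each third is at most
$3\vep_n^2$. Hence
\[
\|\lambda^{h_n}v_n-v_n\|\leq2\sqrt3\,\vep_n,\qquad
\|\lambda^{h_n+1}V_nv_n-v_n\|\leq2\sqrt3\,\vep_n.
\]
It follows that $\|\lambda V_nv_n-v_n\|\leq4\sqrt3\,\vep_n$, which
gives the assertion.
\end{proof}

\subsection{The extension}
Fix a prime $p>k$. Consider the compact group
\[
G=\prod_{r\geq1}G_r,\qquad
G_r=\{(a,d):\ a\in\F_p^r,\ d:\F_p^r\to\F_p\}.
\]
It is a countable product of copies of $\F_p$. We denote the $r$-th
component of $g\in G$ by $(a_r(g),d_r(g))$. Let $\Gf$ be the
countable dense subgroup of elements with finitely many non-zero
components. Define $U_r:G\to\F_p$ by\footnote{Up to the $k$-th power,
this is the address function familiar from the theory of Boolean
functions.}
\[
U_r(g)=d(a)^k,\quad\text{where }(a,d)=(a_r(g),d_r(g)).
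\]
Let $\cP$ be the countable group of functions $G\to\F_p$ given by
polynomials of degree at most $k-1$ in finitely many coordinates. For
$\gamma\in\Gf$ and $P\in\cP$ define measure-preserving homeomorphisms
of $W=G\times\F_p$ by
\begin{align*}
\tau_\gamma(g,z)&=\Big(g+\gamma,\
z+\sum_{r\geq1}\big(U_r(g+\gamma)-U_r(g)\big)\Big),\\
\sigma_P(g,z)&=(g,\ z+P(g)).
\end{align*}
The sum is finite. Moreover, $\tau_\gamma\tau_{\gamma'}=
\tau_{\gamma+\gamma'}$ and $\sigma_P\sigma_{P'}=\sigma_{P+P'}$.

Choose a sequence $\theta_0,\theta_2,\theta_4,\ldots$ of these maps
in which every $\tau_\gamma$ and every $\sigma_P$ occurs infinitely
often. For even $n$ put $\theta_{n+1}=\theta_n^{-3}$, which is again
one of these maps. Set $\theta(x)=Id$ on $F_0$ and
$\theta(x)=\theta_n$ on $I_n$, and define
\begin{equation}\label{eq:T}
T:X\times W\to X\times W,\qquad T(x,w)=(Rx,\theta(x)w).
\end{equation}
In coordinates,
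\[
T(x,g,z)=(Rx,\ g+\varphi(x),\ z+\Psi(x,g)),
\]
where $\varphi$ takes values in $\Gf$. Both $\varphi$ and $\Psi$ are
continuous at a.e.\ point.

Several $T$-orbits over one $R$-orbit are described by the following
automorphisms. For $\bar\beta=(\beta_1,\ldots,\beta_m)\in G^m$ let
$T_{\bar\beta}$ act on $X\times G\times\F_p^m$, with the product
measure, by
\[
T_{\bar\beta}\big(x,g,(z_i)_{i=1}^m\big)=\big(Rx,\ g+\varphi(x),\
(z_i+\Psi(x,g+\beta_i))_{i=1}^m\big).
\]
For $m=1$ and $\beta_1=0$ this is $T$.

\begin{pr}\label{pr:wm}
If $1\leq m\leq k$ and $\beta_1,\ldots,\beta_m$ are distinct, then
$T_{\bar\beta}$ is weakly mixing.
\end{pr}
\begin{proof}
We first show that $R_\varphi(x,g)=(Rx,g+\varphi(x))$ is weakly
mixing. By Fourier expansion it suffices to consider non-zero
eigenfunctions of the form $\xi(x)\chi(g)$ with $\chi\in\widehat G$.
Then $\xi(Rx)=\lambda\overline{\chi(\varphi(x))}\xi(x)$, and we may
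assume that $|\xi|=1$. Apply Lemma~\ref{lm:test} with
$\cH=\mathbb C$. Each $\tau_\gamma$ equals $\theta_n$ for infinitely
many even $n$, so $\lambda\overline{\chi(\gamma)}=1$ for all
$\gamma\in\Gf$. Hence $\lambda=1$, $\chi=1$ and $\xi$ is constant.

It remains to exclude non-zero eigenfunctions of $T_{\bar\beta}$ of
the form
\[
\Xi(x,g,z)=\xi(x,g)\,e\Big(\frac1p\sum_{i=1}^mc_iz_i\Big),\qquad
0\neq(c_1,\ldots,c_m)\in\F_p^m.
\]
Let $\lambda$ be the eigenvalue. As $R_\varphi$ is ergodic, we may
assume that $|\Xi|=1$. Identify $G\times\F_p^m$ with a subset of
$W^m$ by $(g,z)\mapsto(g+\beta_i,z_i)_{i=1}^m$. This subset is
invariant under the diagonal action of each $\theta_n$, and over
$I_n$ the automorphism $T_{\bar\beta}$ acts on the fibre by this
diagonal action. Define unitary operators on $L^2(G\times\F_p^m)$ by
$V_nu=u\circ\theta_n^{-1}$. Then $V_{n+1}=V_n^{-3}$ for even $n$, and
$x\mapsto\Xi(x,\cdot\,)$ satisfies the assumptions of
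Lemma~\ref{lm:test}.

If $\theta_n=\sigma_P$, then $V_n$ multiplies $\Xi(x,\cdot\,)$ by
$e(-Q_P/p)$, where
\[
Q_P(g)=\sum_{i=1}^mc_iP(g+\beta_i).
\]
Since $|\Xi|=1$, the lemma gives
$\int_G|\lambda e(-Q_P(g)/p)-1|^2\,dg=0$ for every $P\in\cP$. Taking
$P=0$ we get $\lambda=1$. As $Q_P$ is continuous, it then vanishes
identically for every $P\in\cP$.

Choose $i$ with $c_i\neq0$. For each $j\neq i$ there is an affine
function of one coordinate which equals $1$ at $\beta_i$ and $0$ at
$\beta_j$. The product $P$ of these functions has degree at most
$m-1\leq k-1$, and $Q_P(0)=c_i\neq0$. This is a contradiction.
\end{proof}

\begin{pr}\label{pr:k}
Every point of $(X_*\times W)^k$ is generic for
$T\times\ldots\times T$.
\end{pr}
\begin{proof}
Let $\omega_1,\ldots,\omega_k\in X_*\times W$. Grouping these points
according to the $R$-orbits of their first coordinates, we can write
\[
\omega_i=T^{n_i}(x_{s(i)},\beta_i,y_i),\qquad n_i\geq0,
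\]
where $x_1,\ldots,x_t\in X_*$ lie on different orbits. For
$1\leq s\leq t$ let $\bar\beta^s$ list, without repetitions, the
elements $\beta_i$ with $s(i)=s$. By Proposition~\ref{pr:wm}, the
automorphism
\[
\widetilde T=T_{\bar\beta^1}\times\ldots\times T_{\bar\beta^t}
\]
is ergodic. It is obtained from $R\times\ldots\times R$ by two
successive compact Abelian group extensions with a.e.\ continuous
cocycles. By Proposition~\ref{pr:chacon} and two applications of
Lemma~\ref{lm:lift}, the point
$\widetilde\omega=(x_s,0,0)_{s=1}^t$ is generic for the product
measure.

Let $j(i)$ be the position of $\beta_i$ in $\bar\beta^{s(i)}$. Let
$\pi_i$ send a point whose $s(i)$-th component is $(x,g,z)$ to
$T^{n_i}(x,g+\beta_i,z_{j(i)}+y_i)$. This map is continuous at a.e.\
point, and $T^n\omega_i=\pi_i(\widetilde T^n\widetilde\omega)$ for
all $n\geq0$. So the averages of a continuous function $F$ along the
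orbit of $(\omega_1,\ldots,\omega_k)$ are the averages of the
bounded, a.e.\ continuous function $F\circ(\pi_1,\ldots,\pi_k)$ along
the orbit of $\widetilde\omega$. Therefore they converge.
\end{proof}

\subsection{Divergence for $k+1$ points}
Put $\zeta=e(-k!/p)$. Since $p>k$, we have $\zeta\neq1$. For
$x\in X_*$ and $J\subset\N$ set
\[
\ell_J(x,n)=\#\{r\in J:\ a_r(\varphi^{(n)}(x))\neq0\}.
\]
This number is finite, because $\varphi^{(n)}(x)\in\Gf$.

\begin{lm}\label{lm:div}
For every $x\in X_*$ there is $J\subset\N$ such that
$\Av_N\zeta^{\ell_J(x,n)}$ diverges.
\end{lm}
\begin{proof}
By Lemma~\ref{lm:lift} applied to $R_\varphi$, the sequence
$(\varphi^{(n)}(x))_{n\geq0}$ is equidistributed in $G$. Hence for
finite $J$
\[
\Av_N\zeta^{\ell_J(x,n)}\to\rho_J:=
\prod_{r\in J}\big(p^{-r}+(1-p^{-r})\zeta\big).
\]
As $p\geq3$, we have $|\rho_J|\geq\prod_{r\geq1}(1-2p^{-r})>0$. So
there is $\delta>0$ such that for all finite $J$ and all $r\notin J$
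\[
|\rho_{J\cup\{r\}}-\rho_J|=|\rho_J|\,(1-p^{-r})\,|\zeta-1|
\geq\delta.
\]
We choose increasing sequences $(r_j)$ and $(N_j)$ by induction,
starting with $r_1=1$. Given $J_j=\{r_1,\ldots,r_j\}$, take $N_j$ so
large that
\[
\big|\Av_{N_j}\zeta^{\ell_{J_j}(x,n)}-\rho_{J_j}\big|<\delta/4.
\]
Then take $r_{j+1}$ so large that $a_r(\varphi^{(n)}(x))=0$ whenever
$n<N_j$ and $r\geq r_{j+1}$. For $J=\{r_1,r_2,\ldots\}$ we have
$\ell_J(x,n)=\ell_{J_j}(x,n)$ when $n<N_j$. Thus the averages at
times $N_j$ and $N_{j+1}$ differ by at least $\delta/2$.
\end{proof}

\begin{tw}\label{thm:orders}
For every $k\geq2$ the automorphism $T$ defined by \eqref{eq:T} is
weakly mixing, universal and self-weakly disjoint of order $k$. It is
not self-weakly disjoint of order $k+1$.
\end{tw}
\begin{proof}
The first sentence follows from Propositions~\ref{pr:wm}
and~\ref{pr:k}, Remark~\ref{uw:reform} and Theorem~\ref{thm:main}. To
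prove the second one, set
\[
c_i=(-1)^{k-i}\binom ki,\qquad f_i(x,g,z)=e(c_iz/p),\qquad
0\leq i\leq k.
\]
Let $A\subset X\times W$ be any set of full measure. By Fubini's
theorem there is $x\in X_*$ such that $A_x=\{g:(x,g,0)\in A\}$ has
full measure in $G$. Take $J$ from Lemma~\ref{lm:div} for this $x$.

For $g\in G$ let $b(g)\in G$ have $r$-th component
$(0,\mathbf 1_{\{a_r(g)\}})$ if $r\in J$, and $0$ otherwise. The map
$g\mapsto g+i\,b(g)$ fixes all the coordinates $a_r$ and translates
the coordinates $d_r$ by amounts which depend only on the $a_r$.
Hence it preserves Haar measure. We can therefore fix $g$ so that,
with $b=b(g)$,
\[
\omega_i:=(x,\ g+ib,\ 0)\in A\quad\text{for }0\leq i\leq k.
\]

For $F:G\to\F_p$ let $DF(h)=\sum_{i=0}^kc_iF(h+ib)$ be the $k$-th
difference of $F$ in the direction $b$. Then $DP=0$ for every
$P\in\cP$. If $r\in J$ and $a_r(h)=a_r(g)$, then
$i\mapsto U_r(h+ib)$ is a monic polynomial of degree $k$. Otherwise
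it is constant. Consequently
\[
DU_r(h)=\begin{cases}k!&\text{if $r\in J$ and $a_r(h)=a_r(g)$},\\
0&\text{otherwise}.\end{cases}
\]
Checking the maps $\tau_\gamma$ and $\sigma_P$ separately, we see
that for all $x'$ and $h$
\[
\sum_{i=0}^kc_i\Psi(x',h+ib)=
\sum_{r\geq1}\big(DU_r(h+\varphi(x'))-DU_r(h)\big).
\]
Let $z_i(n)$ be the last coordinate of $T^n\omega_i$. Summing the
above identity along the orbit gives
\[
\sum_{i=0}^kc_iz_i(n)=
\sum_{r\geq1}\big(DU_r(g+\varphi^{(n)}(x))-DU_r(g)\big)
=-k!\,\ell_J(x,n)
\]
in $\F_p$. Thus $\prod_{i=0}^kf_i(T^n\omega_i)=\zeta^{\ell_J(x,n)}$,
and the averages of this sequence diverge. Since $A$ was arbitrary,
the proof is complete.
\end{proof}

\begin{problem}
The automorphisms constructed above have Chacon's automorphism as a
factor, so they are not mixing. Do the orders of self-weak
disjointness remain distinct within the class of mixing
automorphisms?
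\end{problem}

\section{Analytic skew products on $\T^2$}\label{sec:analytic}
In this section we deal with automorphisms of $\T^2=\R^2/\Z^2$, with
Lebesgue measure, of the form
\begin{equation}\label{eq:anzai}
T(x,y)=(x+\alpha,\ y+\phi(x)),\qquad\phi(x)=x+\psi(x),
\end{equation}
where $\psi:\T\to\R$ is analytic. We will use the following results
of Furstenberg \cite{Fu61}. A Lipschitz cocycle $\T\to\T$ of non-zero
degree is not a measurable coboundary over an irrational rotation.
Consequently, for irrational $\alpha$ the map \eqref{eq:anzai} is
strictly ergodic, and its eigenvalues are the numbers $e(l\alpha)$,
$l\in\Z$. We write $\Delta_\beta u(x)=u(x+\beta)-u(x)$.

The linear term of $\phi$ will play the role of the polynomials of
Section~\ref{sec:chacon}. The function $\psi$ will be an analytic
modification of a sum of step coboundaries, in the spirit of
\cite{Kw-Le-Ru}.

\subsection{Construction and genericity of pairs}
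Let $\vep=10^{-3}$ and $b_r=2^r/\vep$ for $r\geq1$. Expand
$t\in[0,1)$ in base $b_r$ as $t=\sum_{i\geq0}t_ib_r^{-i-1}$, and call
$t_{1+t_0}$ the \emph{marked digit} of $t$. Let $U_r^0(t)=1/4$ if the
marked digit is odd, and $U_r^0(t)=0$ otherwise. Choose real
trigonometric polynomials $U_r$ with
\begin{equation}\label{eq:trig}
\|U_r-U_r^0\|_1\leq\vep2^{-r},
\end{equation}
and put $L_r=r!\max(1,\|U_r'\|_\infty)$. We choose positive integers
$q_r$ by induction, and we set
\[
Q_r=r!\,q_r,\quad\alpha=\sum_{r\geq1}\frac1{q_r},\quad
u_r(x)=U_r(Q_rx),\quad\psi=\sum_{r\geq1}\Delta_\alpha u_r.
\]
We require that
\begin{equation}\label{eq:q}
q_r\geq2^rL_r,\qquad q_{r+1}\geq q_r^5,\qquad
Q_rb_r^{b_r+1}\text{ divides }q_{r+1}.
\end{equation}
Then $0<\|q_r\alpha\|\leq2q_r/q_{r+1}$, so $\alpha$ is irrational.
Since $\|Q_r\alpha\|\leq2Q_r/q_{r+1}$, we can also take $q_{r+1}$ so
large that $|\Delta_\alpha u_r|\leq2^{-r}$ on the strip
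$|\operatorname{Im}x|\leq r$. Then $\psi$ is an entire function. Note
that
\begin{equation}\label{eq:lip}
\|\Delta_\beta u_r\|_\infty\leq L_r\|jq_r\beta\|\quad
\text{for all $\beta\in\T$ and all integers $j$ with }
1\leq|j|\leq r.
\end{equation}

\begin{pr}\label{pr:pairs}
Every point of $\T^2\times\T^2$ is generic for $T\times T$.
\end{pr}
\begin{proof}
Consider a point $((x+\beta,y),(x,y'))$ and a character of $\T^4$. Up
to a constant factor, the averages of the character along the orbit
are $\Av_Ne(c^{(n)}(x))$, where
\[
c(x)=l\alpha+j\phi(x+\beta)+j'\phi(x),\qquad l,j,j'\in\Z,
\]
is regarded as a cocycle over the rotation by $\alpha$.

Suppose that $c$ is not a measurable coboundary. Then the unitary
operator $u\mapsto e(c)\,u(\cdot+\alpha)$ on $L^2(\T)$ has no
non-zero fixed vector, so $\frac1H\sum_{h<H}e(c^{(h)})\to0$ in $L^2$.
As in the proof of Lemma~\ref{lm:lift}, it follows that
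$\Av_Ne(c^{(n)}(x))\to0$ for every $x$.

Suppose now that $c$ is a measurable coboundary. Its degree is then
zero, that is, $j'=-j$. The case $j=0$ is trivial, so let $j\neq0$.
We have
\[
c=\gamma+j\Delta_\beta\psi,\quad\text{where }\gamma=l\alpha+j\beta.
\]
Let $m=sq_r$ with $1\leq s\leq q_r$. Then
$\|m\alpha\|\leq2q_r^2/q_{r+1}$. Moreover, $\|q_im\alpha\|$ is at
most $2q_r^3/q_{r+1}$ for $i\leq r$, and at most $2q_i^3/q_{i+1}$ for
$i>r$. Since $\psi^{(m)}=\sum_i\Delta_{m\alpha}u_i$ and
$\sum_{i\leq r}L_i\leq q_r$, by \eqref{eq:q} and \eqref{eq:lip} we
obtain
\[
\|\psi^{(m)}\|_\infty\leq\sum_{i\geq r}\frac{2q_i^4}{q_{i+1}}\leq
\sum_{i\geq r}\frac2{q_i}.
\]
As $c$ is a coboundary, $e(c^{(m)})\to1$ in $L^2$ whenever
$\|m\alpha\|\to0$. Therefore
\[
\max_{1\leq s\leq q_r}\|sq_r\gamma\|\to0\quad\text{as }r\to\infty.
\]
Once this maximum is smaller than $1/4$, we have
$\|q_r\gamma\|\leq1/(4q_r)$. Hence $\|jq_r\beta\|\leq1/q_r$ for all
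large $r$, and \eqref{eq:lip} gives
$\|\Delta_\beta u_r\|_\infty\leq2^{-r}$ for all large $r$. Thus
$D=\sum_r\Delta_\beta u_r$ is continuous, and
$\Delta_\beta\psi=\Delta_\alpha D$. The sequence
\[
e(c^{(n)}(x))=e\big(n\gamma+jD(x+n\alpha)-jD(x)\big)
\]
is almost periodic, so its averages converge.
\end{proof}

\subsection{Divergence for triples and products}
By the \emph{digits of level $r$} of $x\in\T$ we mean the first
$b_r+1$ digits of $\{Q_rx\}$ in base $b_r$. One of them is marked. By
the divisibility condition in \eqref{eq:q}, the digits of all levels
occupy distinct places in one mixed radix expansion of $x$. In
particular, they are independent and uniformly distributed. Let
$\delta_r(x)=Q_r^{-1}b_r^{-t_0-2}$, where $t_0$ is the first digit of
level $r$. This is the value of one unit in the place of the marked
digit. For $J\subset\N$ put
\[
\beta_J(x)=\sum_{r\in J}\delta_r(x).
\]
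Let $\Omega$ be the set of those $x$ for which, for every $r$, the
marked digit of level $r$ is neither $0$ nor $b_r-1$. Its measure is
at least $1-2\vep$. On $\Omega$ the map $x\mapsto x\pm\beta_J(x)$
changes the marked digits of the levels $r\in J$ by $\pm1$ and leaves
all other digits unchanged. The same operation performed modulo $b_r$
preserves Lebesgue measure. Hence
\begin{equation}\label{eq:mp}
x\mapsto x\pm\beta_J(x)\ \text{ agrees on $\Omega$ with a
measure-preserving map of }\T.
\end{equation}

\begin{lm}\label{lm:div2}
Let $\kappa\in\{0,1\}$ and
\[
C_N(x,\beta)=\Av_Ne\big(\Delta_\beta\psi^{(n)}(x)+
\kappa\Delta_{-\beta}\psi^{(n)}(x)\big).
\]
There is $J\subset\N$ such that $C_N(x,\beta_J(x))$ diverges for all
$x$ in a subset of $\Omega$ of measure at least $1/2$.
\end{lm}
\begin{proof}
Put $u_r^0(x)=U_r^0(Q_rx)$ and $\eta=\sum_r|u_r-u_r^0|$. By
\eqref{eq:trig}, $\int\eta\leq\vep$.

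Let $J$ be finite and let $\beta$ be one of the finitely many values
of $\pm\beta_J$. Then $Q_r\beta\in\Z$ for $r>\max J$, so the sums
\[
D_\beta=\sum_r\Delta_\beta u_r,\qquad
D_\beta^0=\sum_r\Delta_\beta u_r^0
\]
are finite. We have $\Delta_\beta\psi=\Delta_\alpha D_\beta$ and
\begin{equation}\label{eq:eta}
|D_\beta(x)-D_\beta^0(x)|\leq\eta(x)+\eta(x+\beta).
\end{equation}
Adding $\beta$ to a point $s$ adds $\pm1$ to one prescribed digit,
other than the first, of each level $r\in J$. If none of these digits
is the marked digit of $s$ and none of them produces a carry, then
$D_\beta^0(s)=0$. The remaining points $s$ form a set of measure at
most $\sum_r2/b_r=2\vep$. Together with \eqref{eq:eta}, this yields
\[
\int_\T|e(D_\beta(s))-1|\,ds\leq4\vep+4\pi\vep<17\vep.
\]
Put $Z_\beta=D_\beta+\kappa D_{-\beta}$. By the unique ergodicity of
the rotation,
\[
C_N(x,\beta)=\Av_Ne\big(Z_\beta(x+n\alpha)-Z_\beta(x)\big)\to
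e(-Z_\beta(x))\int_\T e(Z_\beta(s))\,ds
\]
uniformly in $x$. The last integral is within $34\vep$ of $1$.

Each $C_N$ is uniformly continuous on $\T^2$. We can therefore choose
increasing sequences $(r_j)$ and $(N_j)$, in the order
$r_1,N_1,r_2,N_2,\ldots$, so that the following holds for
$J_j=\{r_1,\ldots,r_j\}$. If $\beta$ is a value of $\beta_{J_j}$ and
$|\beta'-\beta|\leq1/Q_{r_{j+1}}$, then
$|C_{N_j}(x,\beta')-e(-Z_\beta(x))|<40\vep$ for all $x$. Let
$J=\{r_1,r_2,\ldots\}$ and $Y_j(x)=Z_{\beta_{J_j}(x)}(x)$. Since
$|\beta_J-\beta_{J_j}|\leq1/Q_{r_{j+1}}$, we obtain
\begin{equation}\label{eq:close}
\big|C_{N_j}(x,\beta_J(x))-e(-Y_j(x))\big|<40\vep\quad
\text{for all }x\text{ and }j.
\end{equation}

Define $Y_j^0$ in the same way as $Y_j$, with $D^0$ in place of $D$.
Raising a digit by one and lowering it by one change its parity in
the same way. Hence
\[
|Y_{j+1}^0-Y_j^0|=(1+\kappa)/4\quad\text{on }\Omega.
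\]
By \eqref{eq:mp} and \eqref{eq:eta},
$\int_\Omega|Y_j-Y_j^0|\leq4\vep$. So $|Y_j-Y_j^0|\leq1/50$ on
$\Omega$ outside a set of measure at most $200\vep$. Consequently,
there is $\Omega_j\subset\Omega$ of measure at least $1-402\vep>1/2$
on which
\[
\|Y_{j+1}-Y_j\|\geq\frac14-\frac1{25}>\frac16.
\]
On $\Omega_j$ we have $|e(-Y_{j+1})-e(-Y_j)|>1$. By \eqref{eq:close},
the values of $C_N(x,\beta_J(x))$ at $N=N_j$ and $N=N_{j+1}$ then
differ by more than $1/2$. The points which belong to infinitely many
$\Omega_j$ form a set of measure at least $1/2$, and the lemma
follows.
\end{proof}

\begin{tw}\label{thm:analytic}
The strictly ergodic analytic diffeomorphism $T$ of $\T^2$
constructed above has the following properties.
\begin{itemize}
\item[(a)] Every point of $\T^2\times\T^2$ is generic for
$T\times T$, and $T$ is universal.
\item[(b)] $T$ is not self-weakly disjoint of order $3$.
\item[(c)] Let $T'(x,y)=(x+\alpha',y+x)$, where $1,\alpha,\alpha'$
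are rationally independent. Then $T'$ is universal, while
$T\times T'$ is ergodic and not universal.
\end{itemize}
\end{tw}
\begin{proof}
Part (a) follows from Proposition~\ref{pr:pairs},
Remark~\ref{uw:reform} and Theorem~\ref{thm:main}.

To prove (b), let $A\subset\T^2$ have full measure. Its projection to
the first coordinate contains a set $A'$ of full measure. Apply
Lemma~\ref{lm:div2} with $\kappa=1$. By \eqref{eq:mp} there is $x$
such that, for $\beta=\beta_J(x)$, the points $x+\beta$, $x$,
$x-\beta$ lie in $A'$ and $C_N(x,\beta)$ diverges. Choose points of
$A$ above these three points. The corresponding averages
\eqref{eq:wdk} of the functions $e(y)$, $e(-2y)$, $e(y)$ equal
$C_N(x,\beta)$ times a constant of modulus one, because the linear
terms of $\phi$ cancel. Hence they diverge.

We turn to (c). By Weyl's theorem on polynomial sequences, all points
are generic for $T'\times T'$, so $T'$ is universal\footnote{This
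also follows from Lesigne's polynomial Wiener--Wintner theorem
\cite{Les}.}. The automorphisms $T$ and $T'$ are ergodic and have no
common eigenvalue other than $1$, so $T\times T'$ is ergodic.

Let $A\subset\T^2\times\T^2$ have full measure. Its projection to the
coordinates $(x,x')$ contains a set $A'$ of full measure. Apply
Lemma~\ref{lm:div2} with $\kappa=0$. By \eqref{eq:mp} and Fubini's
theorem there is $(x,x')\in A'$ such that, for $\beta=\beta_J(x)$,
the point $(x+\beta,x'-\beta)$ lies in $A'$ and $C_N(x,\beta)$
diverges. Choose $\omega_1\in A$ above $(x+\beta,x'-\beta)$ and
$\omega_2\in A$ above $(x,x')$. For $F(x,y,x',y')=e(y+y')$ we get
\[
F\big((T\times T')^n\omega_1\big)\,
\overline{F\big((T\times T')^n\omega_2\big)}
=F(\omega_1)\overline{F(\omega_2)}\,
e\big(n\beta+\Delta_\beta\psi^{(n)}(x)-n\beta\big).
\]
The averages of this sequence equal
$F(\omega_1)\overline{F(\omega_2)}\,C_N(x,\beta)$, so they diverge.
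Thus $T\times T'$ is not self-weakly disjoint, and hence it is not
universal.
\end{proof}

\end{document}
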